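# Wilson loops of superconformal ADE quivers at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong-coupling asymptotics of the planar circular Wilson loops in the localisation integrals of all $\mathcal N=2$ superconformal quivers of $SU$ groups with fundamental matter. The ranks and the ratios of the couplings are arbitrary. Such a quiver is an ADE Dynkin diagram, and each Wilson loop is asymptotic to an explicit multiple of $(\lambda/\sqrt{\log\lambda})^{2h-1}$, where $h$ is the Coxeter number. The dependence on the coupling ratios is rational: it is the second derivative of a fundamental weight along Saito's primitive vector field. We also find the edges of the spectra up to $o(1)$ and the free energy up to $O(\lambda^{-2}\log\lambda)$. The one-node case proves the law predicted by Passerini and Zarembo for superconformal QCD.

## An opening discussion

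Localisation on the four-sphere expresses the circular Wilson loop of an $\mathcal N=2$ gauge theory as an exponential moment in a gas of eigenvalues [14]. Its growth at large 't Hooft coupling $\lambda$ is one of the few quantitative constraints on a dual string theory. For $\mathcal N=4$ Yang–Mills theory the gas is Gaussian, and the logarithm of the Wilson loop grows like $\sqrt\lambda$.

When the number of flavours is proportional to the rank, the eigenvalue density instead tends to a fixed profile with exponential tails. The Wilson loop of that profile is infinite. The actual growth is decided in a thin layer where the tails are cut off.

**The purpose of this paper is to solve that layer exactly, for every Dynkin diagram and all ratios of the couplings, and to prove that it governs the Wilson loops.**

Section 1 introduces the integrals and reviews earlier work, and Section 2 states the results. Section 3 contains the first part of the proof, a reduction to an obstacle problem at the edge. Section 4 contains the second part, the solution of that problem by invariant theory. Section 5 combines the two. Appendix A lists the classical facts that we use, and Appendix B justifies the planar limit.

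## 1. Introduction

### 1.1 The quiver integrals

Fix a Dynkin diagram of type A, D or E, with vertices $a=1,\dots,r$, adjacency matrix $A$ and Cartan matrix $C=2-A$. Let $n$ be a vector of positive integers such that $f=Cn$ has non-negative entries. The theory has gauge group $\prod_a SU(n_aN)$, one bifundamental hypermultiplet for each edge, and $f_aN$ flavours at the node $a$. No other connected graph carries a conformal quiver of this kind with flavours [10].

We write the 't Hooft couplings as
$$g_a^2N=\lambda/\tau_a,\qquad t_a=8\pi^2\tau_a/\lambda,$$
where $\tau\in(0,\infty)^r$ is fixed. With $H(x)=\prod_{k\ge1}(1+x^2/k^2)^ke^{-x^2/k}$, the partition function is
$$
Z_N=\int\prod_a\Big\{\delta\Big(\sum_i x_{a,i}\Big)\prod_{i<j}(x_{a,i}-x_{a,j})^2H(x_{a,i}-x_{a,j})^2\prod_{i=1}^{n_aN}\frac{e^{-Nt_ax_{a,i}^2}\,dx_{a,i}}{H(x_{a,i})^{f_aN}}\Big\}\prod_{\text{edges }ab}\ \prod_{i,j}\frac1{H(x_{a,i}-x_{b,j})}.\tag{1.1}
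$$
As is customary in the planar limit, the instanton factor is omitted. All our statements concern the integral (1.1). The observables are
$$W_a(s)=\lim_{N\to\infty}\mathbb E\Big[\frac1{n_aN}\sum_ie^{sx_{a,i}}\Big],$$
and the circular Wilson loop of the node $a$ is $W_a=W_a(2\pi)$.

### 1.2 Superconformal QCD

The diagram $A_1$ with $n=1$ gives $SU(N)$ with $2N$ flavours. Rey and Suyama [15] argued that its eigenvalue density has a limit as $\lambda\to\infty$. Passerini and Zarembo [13] computed that limit and predicted
$$W\sim \mathrm{const}\cdot\lambda^3(\log\lambda)^{-3/2}.$$
They estimated the constant as $9.47\cdot10^{-5}$ from an approximate Wiener–Hopf equation. Bourgine [4] studied the free energy using an approximate kernel.

Recently Bercini, Bozkurt, Komatsu, Lefundes and Pomoni [2] rewrote the planar equations of all conformal quivers in terms of Bessel kernels, assuming that each support is an interval. For $A_1$ they obtained the constant in closed form, together with a first correction, by a formal asymptotic calculation.

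### 1.3 Quivers with several nodes

Affine quivers have no flavours and behave like the Gaussian model. Zarembo [19] computed the Wilson loops of the two-node affine quiver by a $2\times2$ Wiener–Hopf factorisation, and longer circular quivers are treated in [12, 2]. For linear quivers with flavours, Nunez, Santilli and Zarembo [11] found the densities at infinite coupling.

The power of $\lambda$ can be guessed from the tails of those densities by the matching argument of [13]. To our knowledge, the strong-coupling law has not been proved for any finite diagram, and its constant has not been predicted for $r\ge2$.

### 1.4 The goal of the paper

We prove the law, with its constant, for all finite diagrams. There are three obstacles.

1. The supports are not known to be intervals, and a tiny distant component could dominate $W_a$.
2. The Fourier transform of the interaction behaves like $|\omega|^{-3}$ at the origin, so the edges remain coupled to the bulk at long range.
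3. The edges of different nodes are shifted by unknown amounts. The limiting Wiener–Hopf problem is therefore an $r\times r$ problem which diagonalising $C$ does not decouple.

Borot, Guionnet and Kozlowski [3] rigorously split an equilibrium measure into a bulk and Wiener–Hopf boundary layers, for a scalar meromorphic symbol and a convex potential. We also isolate a boundary layer and, like them, measure errors by the Fourier form of the interaction energy. Because of the obstacles above, we work with variational inequalities and do not invert the truncated operator.

### 1.5 Notations and basic definitions

Let $h$ be the Coxeter number and put $\theta=\pi/h$. Let $v$ be the positive unit vector with $Av=2\cos\theta\,v$. The standard scalar product is $\langle\cdot,\cdot\rangle$, and $\hat\psi(\omega)=\int e^{i\omega x}\psi(x)\,dx$. Powers take their principal values, and $z_\pm=\max(\pm z,0)$. The letter $c$ denotes positive constants independent of $\lambda$. We set
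$$L(\omega)=2\cosh\omega-2,\qquad \gamma(s)=\frac{\Gamma(\frac12+\frac s{2\pi})}{\sqrt\pi\,\Gamma(1+\frac s{2\pi})},$$
$$\kappa=\langle v,n\rangle\tan\frac\theta2,\qquad \beta=\frac{2^{1/h}\gamma(\theta)\sin\theta}{4\sqrt h}.$$
The two scales $\mu$ and $\varepsilon$ are defined by
$$\varepsilon=\frac{8\pi^2\sqrt{2\mu}}{\lambda}=\kappa e^{-\theta\mu}.\tag{1.2}$$
Thus $\theta\mu=\log\lambda-\frac12\log\log\lambda+O(1)$ and $\varepsilon\sim8\pi^{3/2}\sqrt{2h\log\lambda}/\lambda$.

## 2. Main results and strategy of proof

*We describe the planar limit, introduce the algebraic curve that enters the answer, and state the asymptotics.*

### 2.1 The planar limit

Consider vectors $\rho=(\rho_a)$ of positive measures with masses $n_a$, zero means and finite second moments. Put
$$\mathcal E[\rho]=\sum_a\Big(t_a\!\int x^2d\rho_a-\iint\log|x-y|\,d\rho_a\,d\rho_a\Big)+Q[\rho],\qquad Q[\rho]=\int_0^\infty\frac{\langle\hat\rho-n,C(\hat\rho-n)\rangle}{\omega L(\omega)}\,d\omega .$$

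**Proposition 2.1.** *The functional $\mathcal E$ has a unique minimiser $\rho$, which is even. Moreover $-N^{-2}\log Z_N\to F:=\mathcal E[\rho]$, and $W_a(s)=n_a^{-1}\int e^{sx}d\rho_a$ for all $s>0$.*

The proof is in Appendix B.

### 2.2 The primitive flow

Equip $\mathbb R^r$ with the form $(\xi,\eta)=\langle\xi,C\eta\rangle$, extended bilinearly to $\mathbb C^r$. The basis vectors are then the simple roots $\alpha_a$, and the coordinates $\xi_a$ are the fundamental weights. Choose signs $\sigma_a=\pm1$ that differ on adjacent vertices. Let $w_\pm$ be the product of the simple reflections with $\sigma_a=\pm1$. Let $I_1,\dots,I_r$ be real homogeneous basic invariants of the Weyl group, with $\deg I_r=h$.

We first normalise $I_r$. The curve
$$\xi^\circ_a(\vartheta)=v_a\cos(\theta/2+\sigma_a\vartheta)$$
satisfies $(C\xi^\circ)_a=2v_a\sin\theta\,\sin(\theta/2-\sigma_a\vartheta)$, whence $w_\pm\xi^\circ(\vartheta)=\xi^\circ(\pm\theta-\vartheta)$. So $I_j(\xi^\circ)$ is a trigonometric polynomial of degree at most $\deg I_j$, invariant under $\vartheta\mapsto\pm\theta-\vartheta$. It is therefore constant for $j<r$, and equals $c_0+c_1\sin h\vartheta$ for $j=r$. Invariants separate orbits, so $c_1\ne0$. We rescale $I_r$ so that $c_1=1$.

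**Definition 2.2.** *Let $\xi(u)$ be the analytic germ at $u=0$ determined by*
$$\xi(0)=C^{-1}\tau,\qquad I_j(\xi(u))=I_j(\xi(0))+\delta_{jr}\,u .$$

The germ exists because $C^{-1}\tau$ lies in the open Weyl chamber. It is an integral curve of Saito's primitive vector field $\partial/\partial I_r$ [17]. Its second derivative $\xi''(0)$ is a rational function of $\tau$, homogeneous of degree $1-2h$.

We shall show in Proposition 4.1 that $X_a(u)=\xi_a(\sigma_au)$ continues to the plane cut along a half-line $[u_a,\infty)$, with a branch point at $u_a>0$. Define
$$y_a(u)=-\operatorname{Im}X_a(u+i0),\qquad \tilde y_a(s)=\frac1\pi\int_{u_a}^\infty y_a(u)\,u^{-1-s/\pi}\,du\quad(\operatorname{Re}s>\theta).\tag{2.1}$$

### 2.3 Strong-coupling asymptotics

**Theorem 2.3.** *For every diagram, every $n$ as in §1.1 and every $\tau\in(0,\infty)^r$, one has $\xi_a''(0)<0$ and, as $\lambda\to\infty$,*
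$$\boxed{\;W_a\sim\frac{-\xi_a''(0)}{4\sqrt2\,n_a}\Big(\frac\kappa\beta\Big)^{2h}\Big(\frac{\lambda}{8\pi^{3/2}\sqrt{2h\log\lambda}}\Big)^{2h-1}.\;}\tag{2.2}$$
*More generally, for every $s>\theta$,*
$$W_a(s)\sim\frac{\sqrt s\,\gamma(s)\,\tilde y_a(s)}{2\sqrt\pi\,n_a}\;\varepsilon\Big(\frac{\kappa}{\beta\varepsilon}\Big)^{s/\theta}.\tag{2.3}$$
*The edges of the supports satisfy*
$$\max\operatorname{supp}\rho_a=\mu-\frac{\log\beta}\theta-\frac{\log u_a}\pi+o(1).\tag{2.4}$$

For $E_6$, $E_7$ and $E_8$ the exponent $2h-1$ equals $23$, $35$ and $59$. For linear quivers the constant is elementary.

**Corollary 2.4.** *For the diagram $A_{h-1}$, choose real numbers $\zeta_1,\dots,\zeta_h$ with $\zeta_a-\zeta_{a+1}=\tau_a$, and put $P(\zeta)=\prod_j(\zeta-\zeta_j)$. Then*
$$W_a\sim\frac{\varepsilon^{1-2h}}{4\sqrt2\,n_a}\Big(\frac{2\sqrt2\,\kappa}{\gamma(\theta)}\Big)^{2h}\sum_{j=1}^a\frac{P''(\zeta_j)}{P'(\zeta_j)^3}.$$
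*In particular, for superconformal QCD with $g^2N=\lambda$,*
$$W\sim\frac{\Gamma(1/4)^8}{2^{35/2}\pi^{13/2}}\,\frac{\lambda^3}{(\log\lambda)^{3/2}} .$$

The last constant is $9.4526\cdot10^{-5}$ to five digits, and it agrees with equations (44) and (47) of [2]. For $A_2$ and $a=1$, the sum equals $2(2\tau_1+\tau_2)\tau_1^{-3}(\tau_1+\tau_2)^{-3}$.

**Theorem 2.5.** *There is a constant $F_\infty$, independent of $\tau$, such that*
$$F=F_\infty+2\langle t,C^{-1}n\rangle-\frac{\mu^2}2\langle t,C^{-1}t\rangle+O\Big(\frac{\log\lambda}{\lambda^2}\Big).$$

### 2.4 The overall strategy of the proof

We take the effective potentials as unknowns, which turns the equilibrium conditions into an obstacle problem. Comparison with an explicit trial potential bounds the solution near $x=\mu$ in units of $\varepsilon$. A maximum principle then bounds the densities pointwise and excludes distant components of the supports. Every limit point solves an edge problem, and that problem has at most one solution. The monotonicity and Lewy–Stampacchia arguments used here are classical for variational inequalities [8].

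We then exhibit the solution. Under the substitution $u=e^{-\pi z}$, the real and imaginary parts of $\xi(u)$ solve a Wiener–Hopf problem with symbol $(2\cos s-A)/\sin s$. This differs from our symbol by a scalar factor, which can be removed while preserving positivity.

## 3. Reduction to an edge problem

*We prove estimates that are uniform in $\lambda$, with no assumption on the shape of the supports.*

### 3.1 The energy space

Introduce the positive definite matrix
$$d(\omega)=\pi^{-1}|\omega|\,L(L+C)^{-1}\asymp\min(|\omega|,|\omega|^3).$$
Let $\psi$ be a tempered $\mathbb R^r$-valued distribution such that $\widehat{\psi''}$ is a locally integrable function. We put
$$\widehat{D\psi}=-\omega^{-2}d\,\widehat{\psi''},\qquad \|\psi\|^2=\frac1{2\pi}\int\omega^{-4}\big\langle\widehat{\psi''},d\,\widehat{\psi''}\big\rangle\,d\omega .$$
Let $\mathcal H=\{\psi:\|\psi\|<\infty\}$, and let $\mathcal B$ be the associated bilinear form. Modulo affine functions, $\mathcal H$ is a Hilbert space. It contains $H^{1/2}(\mathbb R)$, and $D:\mathcal H\to H^{-1/2}(\mathbb R)$ is bounded. For $\chi\in H^{1/2}$, the number $\mathcal B(\psi,\chi)$ is the duality pairing of $D\psi$ with $\chi$.

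We compare $D$ with the scalar operator of symbol $\omega\coth(\omega/2)$:
$$\mathcal L\psi(x)=2\psi(x)+\mathrm{p.v.}\!\int\big(\psi(x)-\psi(x+y)\big)\frac{\pi\,dy}{\sinh^2\pi y}.\tag{3.1}$$
Its inverse is convolution with $\pi^{-1}\log\coth(\pi|x|/2)$. Fix an even $\eta\in C_c^\infty(-1,1)$ of integral one, and write $\psi^\flat=\eta*\psi$.

**Lemma 3.1.** *Let $\psi\in\mathcal H$. Then:*

(a) $\|\psi-\psi^\flat\|_{H^{1/2}}\le c\|\psi\|$.

(b) $|\psi^\flat(z)|\le c(1+|z-y|)\int_{y-1}^{y+1}|\psi|+c\|\psi\|(1+|z-y|)^{5/4}$ *for all $y,z$.*

(c) $\|\pi D\psi-\mathcal L\psi+2\psi^\flat\|_\infty\le c\|\psi\|$.

(d) *If $\psi,\chi\in\mathcal H$ are even, and $D\psi,D\chi$ are bounded and decay exponentially, then $\int\langle\psi,D\chi\rangle=\mathcal B(\psi,\chi)$.*

*Proof.* Part (a) follows from $1-\hat\eta=O(\min(\omega^2,1))$.

For (b), the Cauchy–Schwarz inequality in Fourier space gives
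$$|(\psi^\flat)'(z)-(\psi^\flat)'(y)|^2\le c\|\psi\|^2\Big(1+\int_0^1\min(1,\omega^2|z-y|^2)\frac{d\omega}\omega\Big)\le c\|\psi\|^2\log(2+|z-y|).$$
Both $\psi^\flat(y)$ and $(\psi^\flat)'(y)$ are bounded by $c\int_{y-1}^{y+1}|\psi|$. Integrating in $z$ proves (b).

The multiplier in (c) is $\pi d-\omega\coth(\omega/2)+2\hat\eta$. It is $O(\omega^2)$ at the origin and decays rapidly at infinity, so Cauchy–Schwarz applies again.

For (d), write
$$\psi(x)-\psi(0)=\frac1\pi\int_0^\infty(\cos\omega x-1)\,d^{-1}\widehat{D\psi}\,d\omega .$$
The finiteness of $\|\chi\|$ forces $\int D\chi=0$. The claim now follows from Fubini's theorem. ∎

### 3.2 The obstacle problem

Define a matrix kernel $G$ by $\hat G=(L+C)^{-1}C$, and let $\rho^\infty=Gn$. For $0<\vartheta<\pi$, the function $(2\cosh\omega-2\cos\vartheta)^{-1}$ is the Fourier transform of
$$\frac{\sinh((\pi-\vartheta)x)}{2\sin\vartheta\,\sinh\pi x}.$$
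Diagonalising $A$ therefore gives
$$\int G=\mathrm{Id},\qquad |G(x)|\le ce^{-\theta|x|},\qquad \lim_{|x|\to\infty}e^{\theta|x|}\rho^\infty(x)=\kappa v .\tag{3.2}$$
Moreover $\hat\rho^\infty=\sum_{k\ge0}A^kf\,(2\cosh\omega)^{-k-1}$, so each $\rho_a^\infty$ is strictly positive. Hence $\rho^\infty_a\asymp e^{-\theta|x|}$.

Let $\rho$ be the minimiser of $\mathcal E$, and set
$$U(x)=\int_0^\infty(\cos\omega x-1)\frac{C(\hat\rho-n)}{\omega L}\,d\omega .$$
This function is even, real analytic and $O(\log|x|)$ at infinity. Linearising $Q$ at $\rho$ and using convexity, we see that $\rho_a$ minimises the logarithmic energy in the field $t_ax^2/2+U_a$ among even measures of mass $n_a$. The equilibrium measure of an even field is even, so it equals $\rho_a$.

By Theorem A.1, $\rho_a$ has a compactly supported Hölder density. For a suitable constant $\ell_a$, the function
$$\varphi_a(x)=\tfrac12t_ax^2+U_a(x)-\int\log|x-y|\,\rho_a(y)\,dy-\ell_a$$
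is locally $C^{1,1/2}$, non-negative, and zero on $\operatorname{supp}\rho_a$.

Put $g=\varphi-tx^2/2$. Then
$$\widehat{g''}=-\pi|\omega|L^{-1}(L+C)(\hat\rho-\hat\rho^\infty).$$
The difference $\hat\rho-\hat\rho^\infty$ is square integrable and is $O(\omega^2)$ at the origin. Hence $g\in\mathcal H$, and
$$\rho=\rho^\infty+Dg,\qquad \rho_a\ge0,\quad\varphi_a\ge0,\quad\rho_a\varphi_a=0.\tag{3.3}$$

Our trial potential is
$$\varphi^0(x)=t\int_\mu^{\max(\mu,|x|)}\sqrt{y^2-\mu^2}\,dy,\qquad g^0=\varphi^0-tx^2/2 .$$
Let $s_\mu(x)=\sqrt{(\mu^2-x^2)_+}$. The Hilbert transform of the semicircle gives $\widehat{(g^0)''}=-|\omega|\,\hat s_\mu\, t$. Thus $g^0\in\mathcal H$ and $Dg^0=\pi^{-1}(s_\mu-G*s_\mu)t$.

### 3.3 A priori estimates

Evaluate $\varphi$, $\varphi^0$, $\rho$ and $\rho^\infty+Dg^0$ at $x=\mu+z$ and divide by $\varepsilon$. Call the resulting functions of $z$, in this order, $\Phi_\mu$, $\Phi^0_\mu$, $R_\mu$ and $R^0_\mu$. They are symmetric about $z=-\mu$. With $\Psi_\mu=\Phi_\mu-\Phi_\mu^0\in\mathcal H$, equation (3.3) becomes
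$$R_\mu=R_\mu^0+D\Psi_\mu .$$
For $z\ge-\mu$, the definition (1.2) gives
$$\Phi_\mu^0(z)=\tau\int_0^{z_+}\sqrt{y+\frac{y^2}{2\mu}}\,dy,\qquad R^0_\mu(z)=\frac{\rho^\infty(\mu+z)}{\varepsilon}+\frac1\pi(S_\mu-G*S_\mu)(z)\,\tau,\tag{3.4}$$
where $S_\mu(z)=\sqrt{(-z-z^2/2\mu)_+}$.

The function $S_\mu^2$ is $1$-Lipschitz and vanishes for $z\ge0$. By (3.2), the last term of (3.4) is therefore $O(e^{-\theta z_+})$. Hence there is a fixed $z_*>0$ such that, for large $\mu$,
$$|R^0_\mu|\le ce^{-\theta z}\ \text{ on }[-\mu,\infty),\qquad R^0_{\mu,a}\ge c^{-1}e^{-\theta z}\ \text{ on }[-\mu,-z_*].\tag{3.5}$$

**Proposition 3.2.** *There are constants $c$ and $z^*$ such that, for all large $\mu$ and all real $z$,*
$$\|\Psi_\mu\|+\int_{-\mu}^0|\Phi_\mu(y)|e^{-\theta y}dy\le c,\tag{3.6}$$
$$0\le R_{\mu,a}(z)\le ce^{-\theta z}\,\mathbf 1_{z\le z^*},\qquad |\mathcal L\Phi_\mu(z)|\le c(e^{-\theta z}+1+z^2).\tag{3.7}$$

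*Proof.* We have $\int\langle\Phi_\mu,R_\mu\rangle=0$ and $\int\langle\Phi^0_\mu,R_\mu\rangle\ge0$. Subtracting, and using symmetry and Lemma 3.1(d), we obtain
$$\|\Psi_\mu\|^2+2\int_{-\mu}^\infty\langle\Psi_\mu,R_\mu^0\rangle\le0 .$$
Let $J$ denote the integral in (3.6). On $[-\mu,0]$ we have $\Psi_\mu=\Phi_\mu\ge0$, so (3.5) yields
$$\|\Psi_\mu\|^2+J\le c\int_{\mathbb R}|\Psi_\mu|\,e^{-\theta|z|}dz .$$
Apply Lemma 3.1(a) and (b) with base point $-y$, where $1\le y\le\mu-1$. The right side is then at most
$$c(1+y)^{5/4}\|\Psi_\mu\|+c(1+y)e^{-\theta y}J .$$
Fix $y$ so large that the coefficient of $J$ is below $1/2$. This proves (3.6). Lemma 3.1(b) now also gives $|\Psi_\mu^\flat(z)|\le c(1+|z|)^{5/4}$.

Next put $b=\pi R_\mu-\mathcal L\Phi_\mu$, a continuous function. Over a distance $\delta$, the derivative of $\Phi^0_\mu$ varies by at most $c(\sqrt\delta+\delta)$. Hence $\mathcal L\Phi^0_\mu=2\Phi^0_\mu+O(1)$, and Lemma 3.1(c) gives
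$$b=\pi R_\mu^0-2\Phi_\mu^0+O\big((1+|z|)^{5/4}\big).$$
At a point where $R_{\mu,a}>0$, the non-negative function $\Phi_{\mu,a}$ vanishes. By (3.1), $\mathcal L\Phi_{\mu,a}\le0$ there. Consequently
$$\pi R_{\mu,a}\le(b_a)_+\quad\text{everywhere}.$$
Since $\Phi^0_{\mu,a}\ge\frac23\tau_az_+^{3/2}$, the function $b_a$ is negative beyond a fixed point $z^*$. Together with (3.5), this proves (3.7) for $z\ge-\mu$. The range $z<-\mu$ follows by symmetry. ∎

### 3.4 The edge problem

Let $\Phi^0(z)=\frac23\tau z_+^{3/2}$. With $s=i\omega$, we have $|\omega|=s^{1/2}(-s)^{1/2}$ and $\widehat{(\Phi^0)''}=\frac{\sqrt\pi}2(-s)^{-1/2}\tau$. It follows that
$$\widehat{D\Phi^0}=\frac{(1-\hat G)\,s^{-3/2}\tau}{2\sqrt\pi},\qquad\text{that is,}\qquad D\Phi^0=\frac1\pi\big(\sqrt{z_-}-G*\sqrt{z_-}\big)\tau .\tag{3.8}$$

**Definition 3.3.** *A pair $(\Phi,R)$ solves the edge problem with amplitude $B>0$ if:*

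1. *$\Phi$ is continuous, $\Phi-\Phi^0\in\mathcal H$, and $\int_{-\infty}^0|\Phi|e^{-\theta z}dz<\infty$;*
2. *$R$ is locally bounded, vanishes for large $z$, and equals $Bve^{-\theta z}+D\Phi$;*
3. *$\Phi_a\ge0$, $R_a\ge0$ and $\Phi_aR_a=0$ almost everywhere.*

The formula for $\widehat{(\Phi^0)''}$ shows that $\Phi^0(\cdot-z_0)-\Phi^0\in\mathcal H$. Translating a solution to the right by $z_0$ therefore gives a solution with amplitude $Be^{\theta z_0}$.

**Proposition 3.4.** *The edge problem with amplitude $1$ has a unique solution $(\Phi,R)$. As $\lambda\to\infty$, $\Phi_\mu\to\Phi$ locally uniformly and $R_\mu\to R$ weakly-$*$ in $L^\infty_{\rm loc}$.*

*Proof. Uniqueness.* Take two solutions and put $\psi=\Phi^{(1)}-\Phi^{(2)}\in\mathcal H$. Then $D\psi=R^{(1)}-R^{(2)}$ vanishes beyond some point $z_1$. By condition 3, $\langle\psi,D\psi\rangle\le0$ almost everywhere.

Let $\chi\ge0$ be a smooth cutoff, equal to $1$ on $(-\infty,z_1+1]$ and to $0$ on $[z_1+2,\infty)$. By condition 1, $\psi^\flat$ and its derivative decay exponentially at $-\infty$. With Lemma 3.1(a), this gives $\chi\psi\in H^{1/2}$. Cutting $\chi\psi$ off far to the left and passing to the limit in $H^{1/2}$, we find $\mathcal B(\psi,\chi\psi)\le0$.

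The remainder $\phi=(1-\chi)\psi$ belongs to $\mathcal H$ and is supported in $[z_1+1,\infty)$. For $\delta>0$ let
$$\phi_\delta=\phi''*\big(z_+e^{-\delta z}\big),\qquad \hat\phi_\delta=(\delta-i\omega)^{-2}\widehat{\phi''}.$$
Then $\phi_\delta\in H^{1/2}$ is supported in the same half-line, so $\mathcal B(\psi,\phi_\delta)=0$. Dominated convergence gives $\|\phi_\delta-\phi\|\to0$ as $\delta\to0$. Hence $\|\psi\|^2\le0$. Thus $\psi$ is affine, and condition 1 forces $\psi=0$.

*Convergence.* The kernel of $\mathcal L^{-1}$ is integrable and decays like $e^{-\pi|x|}$, while $\theta<\pi$. By (3.7), the functions $\Phi_\mu$ are therefore locally bounded and equicontinuous.

Along a subsequence, $\Phi_\mu\to\Phi$ locally uniformly, $R_\mu\to R$ locally weakly-$*$, and $\Psi_\mu\to\Phi-\Phi^0$ weakly in $\mathcal H$. By (3.2), (3.4) and (3.8), $R^0_\mu\to ve^{-\theta z}+D\Phi^0$ locally uniformly. Conditions 1–3 pass to the limit, by Proposition 3.2 and Fatou's lemma. Uniqueness then gives convergence of the whole family. ∎

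## 4. Solution of the edge problem

*We describe the primitive flow along the real axis and convert it into the solution of the edge problem.*

### 4.1 The flow along the real axis

The jump relations below are those of Kostov's ADE matrix models [9], and the use of Weyl invariants to solve such relations is familiar from [10]. The real geometry of the primitive flow was studied by Saito [18], and Steps 1 and 2 belong to that circle of ideas. The transforms (2.1) are related to the twisted periods of [6]. We prove everything that we need.

**Proposition 4.1.** *There are numbers $u_a>0$ such that $X_a$ is holomorphic on $\mathbb C\setminus[u_a,\infty)$, has continuous boundary values, and is $O(|u|^{1/h})$ at infinity. For $u\ge0$ define*
$$m_a(u)=2\operatorname{Re}X_a(u+i0)-\sum_bA_{ab}X_b(-u).$$
*Then:*

1. *$m_a\ge0$, $m_a$ vanishes on $[u_a,\infty)$, and it has only finitely many zeros in $[0,u_a)$;*
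2. *$y_a$ is positive and non-decreasing on $(u_a,\infty)$, and $y_a(u)\sim2^{1/h-1}v_a\sin\theta\;u^{1/h}$ as $u\to\infty$.*

*Proof.* **Step 1: continuation.** The entries of the Gram matrix $\big((\nabla I_i,\nabla I_j)\big)$ are invariants of degree less than $2h$, so they are affine in $I_r$. Along the flow this matrix is thus a real symmetric pencil $M(u)=M(0)+uM'$, with $M(0)$ positive definite. Simultaneous diagonalisation shows that:

- all zeros of $\det M(u)$ are real;
- at a zero, the corank of $M(u)$ equals the multiplicity;
- for real $u$, the number of negative eigenvalues of $M(u)$ is the number of zeros strictly between $0$ and $u$, counted with multiplicity.

By Theorem A.2, $\xi(u)$ continues holomorphically to the upper half-plane and continuously to its closure. For real $u$ we write $\xi(u)$ for this boundary value.

As $u\to\infty$, the point $u^{-1/h}\xi(u)$ approaches the finite fibre $\{I_j=\delta_{jr}\}$, locally uniformly in $\tau$. By connectedness it converges to a point independent of $\tau$. We compute that point at $\tau=C\xi^\circ(0)$, where $\xi(\sin h\vartheta)=\xi^\circ(\vartheta)$. Letting $\vartheta\to\pm\theta/2+i\infty$, we find
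$$e^\pm_a:=\lim_{u\to\pm\infty}\frac{\xi_a(u)}{|u|^{1/h}}=2^{1/h-1}v_a\times\begin{cases}\exp(\mp i\theta),&\sigma_a=\pm1,\\ 1,&\sigma_a=\mp1,\end{cases}\qquad \overline{e^\pm}=w_\pm e^\pm.\tag{4.1}$$
The span of the real and imaginary parts of $e^\pm$ contains the regular vector $v$. So $e^\pm$ lies on no mirror. It follows that $\det M(u)$ has degree $r$, with leading coefficient independent of $\tau$. It also follows that $\xi$ has a convergent expansion in powers of $u^{-1/h}$ at infinity.

The discriminant is squarefree. Hence the zeros of $\det M$ are simple for a dense set of $\tau$. We assume this in Steps 2 and 3.

**Step 2: the real structure.** Let $u$ be real with $\det M(u)\ne0$. There is a unique Weyl group element $w$ with $\overline{\xi(u)}=w\xi(u)$. It is an involution and is locally constant in $u$. Let $V(u)\subset\mathbb R^r$ be its $(-1)$-eigenspace, so that $\operatorname{Im}\xi(u)\in V(u)$.

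The gradients $\nabla I_j(\xi(u))$ form a basis of the real space
$$\{\eta\in\mathbb C^r:\bar\eta=w\eta\}=V(u)^\perp\oplus iV(u).$$
So $M(u)$ has exactly $\dim V(u)$ negative eigenvalues. By Step 1, $\dim V(u)$ increases by one at each zero as $u$ moves away from $0$.

At a zero $u_*$ the Gram matrix has corank one. The gradients lie in every mirror through $\xi(u_*)$, so there is exactly one such mirror, say $\alpha^\perp$. Let $w$ and $w'$ be the involutions before and after $u_*$. Both send $\xi(u_*)$ to its conjugate, and they differ, so $w'=ws_\alpha$. Since $w$ and $w'$ are involutions, $w\alpha=\pm\alpha$, and the increase of dimension forces $w\alpha=\alpha$. Thus $V(u)$ grows by the orthogonal summand $\mathbb R\alpha$.

By (4.1), $V(\pm\infty)$ is spanned by the simple roots with $\sigma_a=\pm1$. These are mutually orthogonal, so up to sign they are the only roots in their span. Therefore each $\alpha_a$ is acquired at exactly one zero, which we call $\sigma_au_a$ with $u_a>0$, and there are no other zeros.

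In particular $\xi_a(u)$ is real unless $\sigma_au>u_a$. Schwarz reflection gives the continuation of $X_a$. For $u\ge0$ we have
$$(\alpha_a,\xi(\sigma_au))=m_a(u)-2i\sigma_ay_a(u).\tag{4.2}$$
This quantity vanishes only at $u_a$. It is real before $u_a$, and it is purely imaginary afterwards because then $w\alpha_a=-\alpha_a$. The signs of $m_a$ and $y_a$ follow from $m_a(0)=\tau_a$ and from (4.1), which also gives the asymptotics of $y_a$.

**Step 3: monotonicity.** If $h=2$, then $X_1(u)=\sqrt{\tau_1^2/4-u/2}$ and the claim is clear. Let $h>2$, and put $q_a=y_a'/\pi$ and $Y_a=-X_a'$. The singularities of $Y_a$ are at worst inverse square roots, and $Y_a=O(|u|^{1/h-1})$. Therefore
$$Y_a(u)=\int_{u_a}^\infty\frac{q_a(p)\,dp}{p-u}.$$
Differentiating $m_a=0$ gives $2\operatorname{Re}Y_a(u+i0)=-\sum_bA_{ab}Y_b(-u)$ for $u>u_a$. We claim that
$$\sqrt{u_a-u}\;Y_a(u)=\frac12\sum_bA_{ab}\int_{u_b}^\infty\frac{q_b(p)\,dp}{\sqrt{u_a+p}+\sqrt{u_a-u}} .$$
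Both sides are holomorphic off the cut and real on $(-\infty,u_a)$. By the preceding relation, they have the same imaginary part on the cut. Their difference has only removable singularities, so it is entire. It tends to zero at infinity because $1/h<1/2$, which proves the claim.

Taking real parts on the cut, we obtain
$$q_a(u)=\frac12\sum_bA_{ab}\int k_a(u,p)\,q_b(p)\,dp,\qquad k_a(u,p)=\frac{\sqrt{u_a+p}}{\pi(u+p)\sqrt{u-u_a}} .$$
For each $p$, the function $k_a(\cdot,p)$ is a probability density on $(u_a,\infty)$. Since $q_a>0$ near infinity, the masses $\nu_a=\int(q_a)_-$ are finite, and they satisfy $\nu\le\frac12A\nu$ entrywise. Pairing with $v$ gives $\langle v,\nu\rangle\le\cos\theta\,\langle v,\nu\rangle$. Hence $\nu=0$, and $y_a$ is non-decreasing.

**Step 4: arbitrary $\tau$.** Approximate $\tau$ by parameters with simple zeros. Along a subsequence, the points $\sigma_au_a$ converge to zeros of the limiting determinant, and these zeros are non-zero.

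The curves converge in the open half-plane and are uniformly bounded on bounded subsets of it. So their boundary values converge as distributions. Reality, vanishing, non-negativity and monotonicity pass to the limit, and they hold pointwise by continuity. Finally, (4.2) has only finitely many zeros. This gives the strict positivity of $y_a$ and the remaining assertion on $m_a$. ∎

### 4.2 A matrix Wiener–Hopf identity

Cauchy's formula gives
$$X_a(u)=X_a(0)-\frac1\pi\int_{u_a}^\infty y_a(p)\Big(\frac1{p-u}-\frac1p\Big)dp .\tag{4.3}$$
In particular,
$$\tilde y_a(2\pi)=-\tfrac12\,\xi_a''(0)>0 .\tag{4.4}$$

Put $u=e^{-\pi z}$ and $z_a=-\pi^{-1}\log u_a$. Then $\tilde y(s)=\int e^{sz}y(e^{-\pi z})\,dz$. As functions of $z$, $y_a$ is supported in $(-\infty,z_a]$ and $m_a$ in $[z_a,\infty)$. Since $m(u)=\tau+O(u)$, the function
$$\tilde m(s)=\int e^{sz}\big(m(e^{-\pi z})-\tau\mathbf 1_{z>0}\big)dz-\frac\tau s$$
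is meromorphic for $\operatorname{Re}s<\pi$. It is the transform of $m$ when $\operatorname{Re}s<0$, and of $m-\tau$ when $\operatorname{Re}s>0$.

**Lemma 4.2.** *For $\theta<\operatorname{Re}s<\pi$,*
$$(2\cos s-A)\,\tilde y(s)=\sin s\;\tilde m(s).\tag{4.5}$$

*Proof.* Let $|\vartheta|<\pi$. Formula (4.3) and Euler's beta integral give
$$\frac1\pi\int_0^\infty\big(X(-e^{i\vartheta}u)-X(0)\big)u^{-1-s/\pi}du=\frac{e^{i\vartheta s/\pi}}{\sin s}\,\tilde y(s).$$
Dominated convergence extends this to $\vartheta=\pm\pi$. Add the two boundary cases and subtract $A$ times the case $\vartheta=0$. Since $CX(0)=\tau$, the result is (4.5). ∎

### 4.3 The edge profile

The remaining scalar factor is split, as in [19], by the reflection formula
$$2\tan(s/2)=s\,\gamma(s)\gamma(-s).\tag{4.6}$$

**Proposition 4.3.** *The formulas*
$$\int e^{sz}R\,dz=\frac{\sqrt s\,\gamma(s)\,\tilde y(s)}{2\sqrt\pi}\quad(\operatorname{Re}s>\theta),\qquad \int e^{sz}\Phi\,dz=\frac{\sqrt\pi\,\tilde m(s)}{2(-s)^{3/2}\gamma(-s)}\quad(\operatorname{Re}s<0)\tag{4.7}$$
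*define a solution of the edge problem with amplitude $\beta$. Moreover $R_a>0$ on $(-\infty,z_a)$, and $\Phi_a>0$ on $(z_a,\infty)$.*

*Proof.* Call the two right sides $\tilde R$ and $\tilde\Phi$.

*Signs and supports.* For $\operatorname{Re}s>0$, beta integrals give
$$\gamma(s)=2\int_0^\infty\frac{e^{-sz}\,dz}{\sqrt{e^{2\pi z}-1}},\qquad \frac1{s\gamma(s)}=\int_0^\infty\frac{e^{-sz}\,dz}{\sqrt{1-e^{-2\pi z}}} .$$
Multiplication by $s^{-1/2}$ convolves these densities with $(\pi z)^{-1/2}$. So $s^{-1/2}\gamma(s)$ and $s^{-3/2}/\gamma(s)$ are Laplace transforms of functions $K_1$ and $K_2$ that are positive on $(0,\infty)$ and bounded on bounded intervals.

By Proposition 4.1, $s\tilde y_a(s)$ is the transform of the positive measure $-d[y_a(e^{-\pi z})]$. Up to positive constants, $R_a$ is the convolution of this measure with $K_1(-z)$, and $\Phi_a$ is the convolution of $m_a(e^{-\pi z})$ with $K_2$. Thus $R_a$ is locally bounded, positive to the left of $z_a$ and zero to the right. Likewise $\Phi_a$ is continuous, of polynomial growth, zero to the left of $z_a$ and positive to the right.

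*Energy.* At $s=i\omega$ we have $\widehat{\Phi''}=s^2\tilde\Phi(s)$. Near the origin, $\tilde m=-\tau/s+O(1)$ and $\gamma(0)=1$, so
$$\widehat{\Phi''}-\widehat{(\Phi^0)''}=O(|\omega|^{1/2}).$$
At infinity, $|\widehat{\Phi''}|\le c|\omega||\tilde m(i\omega)|$, and $\tilde m(i\omega)$ is square integrable there. Hence $\Phi-\Phi^0\in\mathcal H$.

*The equation.* Formula (4.5) continues $\tilde y$ meromorphically to the strip $0\le\operatorname{Re}s\le3\theta/2$. The continuation is bounded for large $|\operatorname{Im}s|$, and its only pole is a simple one at $s=\theta$. By Proposition 4.1 the residue is $2^{1/h-1}\sin\theta\,v$. The residue of $\tilde R$ is therefore $\beta v$.

Pair the inversion formula for $R$ with a test function and shift the contour to the imaginary axis. This shows that $R-\beta ve^{-\theta z}$ has Fourier transform $\tilde R(i\omega)$. On that axis, (4.5) and (4.6) give
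$$\widehat{D\Phi}=\frac{s^{1/2}(-s)^{1/2}}{\pi}(2\cos s-2)(2\cos s-A)^{-1}\tilde\Phi=\frac{\sqrt s}{2\sqrt\pi}\,\frac{2\tan(s/2)}{s\gamma(-s)}\,\tilde y=\tilde R .$$
Hence $R=\beta ve^{-\theta z}+D\Phi$. ∎

## 5. Asymptotics of the observables

*We combine the convergence of Section 3 with the solution of Section 4.*

### 5.1 Proof of Theorem 2.3

By Proposition 3.4, the limit of $(\Phi_\mu,R_\mu)$ is the pair of Proposition 4.3 translated by $z_0=-\theta^{-1}\log\beta$. For $s>\theta$, the bound (3.7) allows us to pass to the limit in
$$n_aW_a(s)=\varepsilon e^{s\mu}\int e^{sz}R_{\mu,a}(z)\,dz .$$
The integral tends to $\beta^{-s/\theta}\tilde R_a(s)$, and $e^{s\mu}=(\kappa/\varepsilon)^{s/\theta}$. This is (2.3). Taking $s=2\pi$, and using $\gamma(2\pi)=1/2$ and (4.4), gives (2.2).

Now let $\delta>0$. The limit of $\Phi_{\mu,a}$ is positive on $[z_0+z_a+\delta,z^*]$. So for large $\mu$ the support of $R_{\mu,a}$ avoids this interval, and by (3.7) it avoids $(z^*,\infty)$. On the other hand, the limit of $R_{\mu,a}$ has positive mass on $[z_0+z_a-\delta,z_0+z_a]$. This proves (2.4). ∎

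### 5.2 Proof of Corollary 2.4

Set $\zeta_j=\xi_j-\xi_{j-1}$, with $\xi_0=\xi_h=0$. The Weyl group permutes the $\zeta_j$, and $\zeta_a-\zeta_{a+1}=(C\xi)_a$. The basic invariants can be taken to be the coefficients of $\prod_j(\zeta-\zeta_j)$. So the $\zeta_j(u)$ are the roots of $P(\zeta)+c_hu$, for a constant $c_h$ independent of $\tau$.

To find $c_h$, take $v_a=\sqrt{2/h}\,\sin a\theta$ and $\sigma_a=(-1)^{a-1}$. On the curve $\xi^\circ$,
$$\zeta_j=\varrho\cos\big((j-\tfrac12)\theta+\sigma_j\vartheta\big),\qquad\varrho=\sqrt{2/h}\,\sin\theta .$$
These are the roots of $T_h(\zeta/\varrho)+\sin h\vartheta$, where $T_h$ is the Chebyshev polynomial. Hence $c_h=2(\varrho/2)^h$. Implicit differentiation gives
$$-\xi_a''(0)=c_h^2\sum_{j\le a}\frac{P''(\zeta_j)}{P'(\zeta_j)^3},\qquad\text{while}\qquad c_h^2\,\beta^{-2h}=\Big(\frac{2\sqrt2}{\gamma(\theta)}\Big)^{2h}.$$
This proves the first formula. For superconformal QCD we have $h=2$, $\kappa=\tau_1=1$ and $\gamma(\pi/2)=4\sqrt{2\pi}/\Gamma(1/4)^2$, and the sum equals $2$. ∎

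### 5.3 Proof of Theorem 2.5

Let $F_\infty$ be the value of $\mathcal E[\rho^\infty]$ at $t=0$. Expand the quadratic functional $\mathcal E|_{t=0}$ around $\rho^\infty$. The linear term vanishes because $(L+C)\hat\rho^\infty=Cn$. By (3.3), the quadratic term is $\|g\|^2$. Also $\int x^2\rho^\infty=2C^{-1}n$.

Using $tx^2=2\varphi^0-2g^0$ and Lemma 3.1(d), we obtain
$$F-F_\infty-2\langle t,C^{-1}n\rangle=\int x^2\langle t,Dg\rangle+\|g\|^2=2\int\langle\varphi^0,\rho-\rho^\infty\rangle+\|g-g^0\|^2-\|g^0\|^2 .$$
By Proposition 3.2, the first two terms on the right are $O(\varepsilon^2)=O(\lambda^{-2}\log\lambda)$. Since $\hat s_\mu=\pi\mu J_1(\mu\omega)/\omega$,
$$\|g^0\|^2=\mu^2\int_0^\infty\frac{J_1(\mu\omega)^2}{\omega}\,\big\langle t,\omega^{-2}L(L+C)^{-1}t\big\rangle\,d\omega .$$
The matrix in the integrand is $C^{-1}+O(\min(\omega^2,1))$. We also have $\int_0^\infty J_1(x)^2dx/x=1/2$ and $J_1(x)^2\le c/x$. Therefore $\|g^0\|^2=\frac12\mu^2\langle t,C^{-1}t\rangle+O(\mu|t|^2)$. ∎

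## Appendix A. Classical results used in the proofs

**Theorem A.1** ([16], [5]). *Let $V$ be real analytic on $\mathbb R$, with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Among positive measures of a given mass, the functional $2\int V\,d\nu-\iint\log|x-y|\,d\nu\,d\nu$ has a unique minimiser. Its support is compact, and its density is the square root of the negative part of a real analytic function. The function $V-\int\log|\cdot-y|\,d\nu(y)$ attains its minimum at every point of the support.*

In particular the density is $\frac12$-Hölder, and by Privalov's theorem so is its Hilbert transform.

**Theorem A.2** ([7, Chapter 3]). *The Weyl invariants form a polynomial ring in $I_1,\dots,I_r$, and only $I_r$ has the maximal degree $h$. The map $I:\mathbb C^r\to\mathbb C^r$ is finite, and its fibres are the orbits. Its Jacobian is a non-zero multiple of $\prod_{\alpha>0}(\alpha,\xi)$, a product of $rh/2$ factors. The eigenvalues of $A$ are $2\cos((\deg I_j-1)\theta)$, and $2\cos\theta$ is simple.*

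Thus $I$ is proper and is a covering away from the mirrors. The discriminant $\prod_{\alpha>0}(\alpha,\xi)^2$ is squarefree as a polynomial in the $I_j$, because an invariant vanishes to even order on each mirror.

**Theorem A.3** ([1]). *Let $\mathbb P^0$ be the law of independent Gaussian unitary spectra with weights $\prod_{i<j}(x_{a,i}-x_{a,j})^2\prod_ie^{-Nt_ax_{a,i}^2}$, and let $Z_N^0$ be its normalisation. Let $\mathcal E^0$ be the functional $\mathcal E$ without the term $Q$ and without the condition on the means. Then $-N^{-2}\log Z_N^0\to\min\mathcal E^0$. The measures $\Lambda_a=N^{-1}\sum_i\delta_{x_{a,i}}$ satisfy a large deviation principle in the weak topology, at speed $N^2$, with the good, strictly convex rate function $\mathcal E^0-\min\mathcal E^0$.*

## Appendix B. Proof of Proposition 2.1

In this appendix $t$ is fixed, and constants may depend on it.

**The interaction.** Expanding $1/L=\sum_{k\ge1}ke^{-k\omega}$ gives
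$$-\log H(x)=2\int_0^\infty\frac{\cos\omega x-1+\omega^2x^2/2}{\omega L(\omega)}\,d\omega .$$
Put $\nu_a=\Lambda_a-n_a\delta_0$. Because $f=Cn$, the product of all the factors $H$ in (1.1) is
$$\exp\Big(\frac{N^2}2\sum_{a,b}C_{ab}\iint\log H(x-y)\,d\nu_a\,d\nu_b\Big).$$
Each $\nu_a$ has zero mass and zero mean, so this equals $e^{-N^2Q[\Lambda]}$.

**The minimiser.** Let $\mathfrak m[\rho]=\sum_a\int x^2d\rho_a$, and let $\rho^{\rm c}$ denote $\rho$ with each component centred. On the closed set $\{\mathfrak m\le p\}$ we have $|\hat\rho_a^{\rm c}-n_a|\le\min(2n_a,p\omega^2/2)$. So $Q[\rho^{\rm c}]$ is non-negative, bounded and weakly continuous there.

The function $\mathfrak m$ is bounded on the sublevel sets of $\mathcal E^0$, and $Q$ is convex on centred measures. Hence $\mathcal E$ has a unique minimiser, and it is even by symmetry. Centring strictly decreases $\mathcal E^0$ unless the means vanish. So this minimiser is also the unique minimiser of $\mathcal E^0[\rho]+Q[\rho^{\rm c}]$.

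**Weak convergence.** Under $\mathbb P^0$, the means are Gaussian and independent of the centred spectra. Thus (1.1) defines the law of the centred spectra after $\mathbb P^0$ is tilted by $e^{-N^2Q[\Lambda^{\rm c}]}$. The two normalisations differ by a factor $e^{O(\log N)}$.

A chi-square bound gives $\mathbb P^0(\mathfrak m>p)\le e^{-cpN^2}$ for large $p$. Extend $Q[\rho^{\rm c}]$ from $\{\mathfrak m\le p\}$ to a bounded, continuous, non-negative function. This changes the unnormalised tilted measure by at most $e^{-cpN^2}$. For large $p$ it changes neither the minimum nor the minimiser.

Theorem A.3 and Varadhan's lemma now give $-N^{-2}\log Z_N\to F$, and $\Lambda\to\rho$ in probability. The same tail bound shows that, under (1.1), $\limsup_N\mathbb E\,e^{k\mathfrak m}<\infty$ for every $k$.

**Exponential moments.** The third derivative of $\log H$ is bounded. Since $\nu_b$ has zero mass and zero mean,
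$$\Big|\int(\log H)'(x-y)\,d\nu_b(y)\Big|\le c\,\mathfrak m\quad\text{for all }x .$$
Fix $s>0$. Integrate by parts on the hyperplane $\sum_ix_{a,i}=0$, along the orthogonal projection of the vector field $(\sinh sx_{a,i})_i$. The Vandermonde term is controlled by
$$\frac{\sinh sx-\sinh sy}{x-y}\le\frac s2(\cosh sx+\cosh sy).$$
The resulting Schwinger–Dyson identity yields
$$\mathbb E\int x\sinh sx\,d\Lambda_a\le\mathbb E\Big[T\int\cosh sx\,d\Lambda_a\Big],\qquad T=c_s(1+\mathfrak m).$$
We now use the pointwise bounds
$$x\sinh sx\ge|x|\cosh sx-1/s,\qquad T\cosh sx\le\tfrac12|x|\cosh sx+T\cosh2sT .$$
They show that $\mathbb E\int|x|\cosh sx\,d\Lambda_a$ stays bounded as $N\to\infty$. Together with the weak convergence, this proves the formula for $W_a(s)$. ∎
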